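\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\begin{document}

\centerline{\bf SCHR\"ODINGER OPERATORS GENERATED BY TWO-LETTER}
\centerline{\bf SUBSTITUTIONS: EIGENVALUES ON THE WHOLE HULL}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study potentials built from an arbitrary sequence of the substitutions
$a\to a^pb$, $b\to a^q$, and prove that eigenvalues can occur on at most five
orbits of the hull. For periodic sequences we give a finite arithmetic test which
is necessary and sufficient for all locally constant potentials to be free of
eigenvalues on the whole hull. In particular, every operator generated by
$a\to a^pb^q$, $b\to a^r$ has purely singular continuous spectrum. This settles
the conjecture of Bovier and Ghez on the binary non-Pisot sequence for every
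element of the hull and every non-zero coupling.
\end{abstract}

\section{Introduction}

This paper is about the eigenvalues of the operator
\begin{equation}
(H\psi)_i=\psi_{i+1}+\psi_{i-1}+V_i\psi_i,\qquad \psi\in l^2(\mathbb Z),
\end{equation}
when $V$ is produced by repeated substitution on two letters.

For integers $p,q\ge1$, let $\sigma_{p,q}$ be the substitution $a\to a^pb$,
$b\to a^q$. Fix a sequence of such pairs $(p_n,q_n)_{n\ge0}$, the
{\it parameters}, and two non-empty words $X_0,Y_0$ of real numbers, the
{\it initial words}. Put
\begin{equation}\label{rec}
X_{n+1}=X_n^{p_n}Y_n,\qquad Y_{n+1}=X_n^{q_n}.
\end{equation}
The {\it hull} $\Omega$ consists of the two-sided sequences $V$ which, for every
$n$, are concatenations of copies of $X_n$ and $Y_n$. It is a minimal subshift.
An {\it orbit} is the set of translates of one sequence. We speak of a {\it letter
potential} if $X_0=v_a$ and $Y_0=v_b$ are two different numbers. General initial
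words cover all {\it locally constant} potentials, in which $V_i$ is a function of
the letters within a fixed distance of $i$ (see Section 2).

If the parameters have period $N$, then $\Omega$ is the image, under $a\to X_0$,
$b\to Y_0$, of the hull of the primitive substitution
\[
\xi=\sigma_{p_0,q_0}\circ\dots\circ\sigma_{p_{N-1},q_{N-1}}.
\]
The eigenvalues of the matrix of $\xi$ are real. We denote them by
$\lambda_1>|\lambda_2|$.

Bovier and Ghez \cite{BG95,BG93} gave checkable sufficient conditions for an
operator generated by the fixed point of a substitution to have two properties:

\noindent(i) its spectrum is a Cantor set of Lebesgue measure zero;

\noindent(ii) it has no eigenvalues.

Property (i) is now known for every aperiodic potential coming from a primitive
substitution \cite{Lenz,LTWW}. Moreover, no aperiodic minimal sequence with
finitely many values has absolutely continuous spectrum \cite{Rem}.

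Property (ii) is known for generic elements of palindromic hulls \cite{HKS}, and
almost surely when the sequence contains a power of exponent larger than three
\cite{D98}; see \cite{HP} for recent almost sure results. The closest earlier
results for {\it every} element of a hull concern Sturmian and quasi-Sturmian
potentials \cite{DKL,DL}, period doubling \cite{D01}, and pattern Sturmian Toeplitz
potentials \cite{DLQ}. For the binary non-Pisot substitution $\sigma_{1,3}$,
property (ii) was conjectured in \cite{BG95}. It holds generically and almost
surely \cite{HKS,D98}. The question for the whole hull is listed as open in
\cite{Dsurv}, and we know of no later solution.

Theorem 1 below treats all recursions (\ref{rec}) at once, and contains the results
on absence of eigenvalues in \cite{DKL,DL,D01,DLQ}. Theorem 2 gives, for the
substitutions $\xi$ above, a condition for (ii) which is necessary as well as
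sufficient.

\section{Continuous spectrum}

We work with transfer matrices. Fix $E\in\mathbb R$ and put
\[
M(v)=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix},\qquad
M(v_1\dots v_l)=M(v_l)\cdots M(v_1).
\]
We write $\tr W$ for $\tr M(W)$. A word $W=V_c\dots V_{d-1}$ is said to occupy the
interval $[c,d]$. For a solution of $H\psi=E\psi$, the vectors
$\Psi(i)=(\psi_i,\psi_{i-1})^T$ then satisfy $\Psi(d)=M(W)\Psi(c)$.

Define the Chebyshev polynomials by $S_{-1}=0$, $S_0=1$,
$S_{h+1}(t)=tS_h(t)-S_{h-1}(t)$ and $T_h=S_h-S_{h-2}$. A unimodular matrix $M$ of
trace $t$ satisfies $M^h=S_{h-1}(t)M-S_{h-2}(t)$ and $\tr M^h=T_h(t)$. Put
\[
L_n=|X_n|,\qquad t_n=\tr X_n,\qquad
I_n=-\det\big(M(X_n)M(Y_n)-M(Y_n)M(X_n)\big).
\]
If $x,y,z$ are the traces of $X_n$, $Y_n$ and $X_nY_n$, then $I_n$ is the Fricke
expression $x^2+y^2+z^2-xyz-4$. The formula for $M^h$ gives
\begin{equation}\label{inv}
I_{n+1}=S_{q_n-1}(t_n)^2\,I_n .
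\end{equation}

One definition is needed. A {\it group} of consecutive parameters is either a
single pair $(2,r)$, or three pairs $(1,1),(k,m),(1,r)$. Its {\it type} is
$(0,1,r)$ in the first case and $(k,m,r)$ in the second. A {\it parsing} is a
division of a tail of the parameter sequence into consecutive groups.

\head{THEOREM 1.}{\it Let the parameters and the initial words be arbitrary. If
$V\in\Omega$ and $E$ is an eigenvalue of $H$, one of the following holds.

{\rm(A)} There is a parsing in which infinitely many groups have $m\ge2$, and $V$
belongs to one of at most three orbits.

{\rm(B)} We have $q_0\cdots q_{n-1}/L_n\to\infty$, $I_0(E)=0$ and $M(Y_0)\ne\pm1$,
and $V$ belongs to one of at most two orbits.

These orbits do not depend on $E$. Case {\rm(B)} is impossible if $X_0=v_a$ and
$Y_0$ is a power of a letter $v_b\ne v_a$. It is also impossible if
$q_n\le p_n+1$ for all large $n$.}

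\medskip
The proof uses Gordon's argument \cite{Gor}, in the two-block and three-block forms
of \cite{Suto,DP}, together with a hierarchy of partitions as in \cite{DKL,D01}.
The main point is to follow the position of the origin in the overlaps of
neighbouring tiles.

\head{Tiles and zones.}By a diagonal argument, $V$ has decompositions into
{\it tiles} $X_n,Y_n$, one for each {\it level} $n$, which refine one another
according to (\ref{rec}). The endpoints of tiles are called {\it cuts}. Every tile
$Y_n$ lies between two tiles $X_n$, so a cut is of kind $XX$, $XY$ or $YX$. A
maximal run of tiles $X_n$ is either {\it short}, with $p_n$ tiles, or {\it long},
with $p_n+q_n$ tiles.

Let $\pi_0$ be the empty word, $\pi_{n+1}=X_n^{p_n}\pi_n$ and $\ell_n=|\pi_n|$.
Every cut of level $n+1$ is followed by $p_n$ tiles $X_n$. By induction, every cut
$c$ of level $n$ is therefore followed by the word $\pi_n$. We call $[c,c+\ell_n]$
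the {\it zone} of $c$.

A tile $[c,d]$ of level $n$ has two zones, those of $c$ and $d$. Its
{\it extension} is $[c,d+\ell_n]$, and its {\it core} is the open interval
$(c+\ell_n,d)$, which may be empty. At each level, every point lies in a zone or in
a core. The {\it stretch} of a maximal run $[c,d]$ of tiles $X_n$ is
$[c,d+\ell_n]$. Since $X_n\pi_n$ begins with $\pi_n$, the potential has period
$L_n$ on a stretch. Three facts follow directly from (\ref{rec}).

\smallskip
\noindent(F1) The stretches of the short runs of level $n$ are the zones of the
$XX$ cuts of level $n+1$.

\noindent(F2) The stretches of the long runs of level $n$ are the extensions of the
tiles $Y_{n+1}$.

\noindent(F3) A tile $X_{n+1}$ and the tile $Y_n$ with which it ends have the same
core and concentric extensions. Each zone of the second lies in the corresponding
zone of the first.

\smallskip
We note two consequences. First, consider a potential which depends on the letters
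within distance $s$, and take $\ell_n\ge2s$. Its values on a tile of level $n$,
shifted by $s$, depend only on the kind of the tile. So it has the form (\ref{rec})
with new initial words, from level $n$ on.

Second, suppose that $X_0$ and $Y_0$ begin with different letters. By induction,
the prefix $\pi_n$ is followed by different letters in $X_n\pi_n$ and in
$Y_n\pi_n$. Hence $V$ is not periodic.

\head{Proof of Theorem 1.}Let $\psi$ be an eigenfunction. Call the level $n$
{\it one-sided} if a stretch of that level contains $[0,2L_n]$ or $[-2L_n,0]$. Call
it {\it centred} if a stretch contains $[-L_n,L_n]$. The Cayley--Hamilton theorem
gives, respectively,
\[
\Psi(0)=t_n\Psi(\pm L_n)-\Psi(\pm2L_n),\qquad t_n\Psi(0)=\Psi(L_n)+\Psi(-L_n).
\]
Thus $|t_n|\to\infty$ along the one-sided levels, while $\sum t_n^2<\infty$ over the
centred levels. So there is $n_0\ge1$ such that no level $n\ge n_0$ is of both
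kinds. The same holds with any fixed point in place of $0$, for another $n_0$.

\medskip\noindent{\it Step 1. At every large level, $0$ lies in a zone.}
Suppose that $0$ lies in the core of a tile $Y_{n+1}$ with $n\ge n_0$. By (F2), $0$
lies in a long stretch $[c,c+(p_n+q_n)L_n+\ell_n]$, at distance more than
$p_nL_n+\ell_n$ from both ends. Hence $q_n>p_n$, and level $n$ is centred. As it is
not one-sided, both distances are less than $2L_n$. This forces $(p_n,q_n)=(1,2)$.
The core in question is then $(c+L_n+\ell_n,\,c+2L_n)$, which is the core of the
middle tile of a run $X_n^3$. By (F3) it is also the core of a tile $Y_{n-1}$.

Suppose now that $0$ lies in cores at infinitely many levels. By (F3) we may take
them to be cores of $Y$ tiles. Descending two levels at a time, we find that each of
them is a core of level $n_0-1$ or $n_0$. So one fixed interval is, for infinitely
many $n$, the core of the middle tile of a run $X_n^3$. With respect to its right
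endpoint, all these levels are both one-sided and centred. This is impossible.

Choose $n_1\ge n_0$ so that $0$ lies in a zone at every level $n\ge n_1$.

\medskip\noindent{\it Step 2. Case {\rm(A)}.}
Call a level $n\ge n_1$ {\it marked} if $0$ lies in the zone of an $XX$ cut $c$ of
that level. Suppose that $n$ is marked. Then it is centred. A third tile $X_n$ on
either side would make it one-sided, so the run through $c$ has exactly two tiles.
There are two possibilities.

If the run is short, then $p_n=2$, and level $n+1$ is marked by (F1).

If the run is long, then $p_n=q_n=1$. The point $0$ lies in both zones of the tile
$Y_{n+1}=[c-L_n,c]$, which are $[c-L_n,c+\ell_n]$ and $[c,c+L_n+\ell_n]$. By (F3) it
lies in both zones of a tile $X_{n+2}=[d,d+L_{n+2}]$, that is,
\[
d+L_{n+2}\le0\le d+\ell_{n+2}.
\]
Hence level $n+2$ is centred, and an adjacent tile $X_{n+2}$ on either side would
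make it one-sided. So this tile forms a run by itself. Thus $p_{n+2}=1$, and level
$n+3$ is marked by (F1).

Repeating this, we obtain a parsing whose groups begin at marked levels. Every level
in it is centred, except the middle levels of the groups of three. By (F1)--(F3),
the successive marked zones are concentric. They carry the words $\pi_n$, so the
parsing determines $V$ up to translation.

A group is determined by the level at which it begins, and every parsing has a group
beginning in any three consecutive large levels. So there are at most three parsings
with different tails, and hence at most three orbits.

We claim that
\begin{equation}\label{blow}
I_n\to+\infty\quad\hbox{along the marked levels.}
\end{equation}
At a large marked level we have $t_n=2\cos\theta$ with $|t_n|\le1$. Choose a
Euclidean structure on $\mathbb R^2$ in which $M(X_n)$ is a rotation through
$\theta$. With the Hilbert--Schmidt norm of this structure,
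\[
I_n=(\|M(Y_n)\|^2-2)\sin^2\theta\ge0 .
\]
Suppose that $I_n$ is bounded along a subsequence. Then so is $\|M(Y_n)^{\pm1}\|$.
The marked cut $c$ is followed by the tiles $X_nY_nX_n$. Let $[c_1,c_2]$ be the last
of them. The vectors $\Psi(c_1)$ and $\Psi(c_2)$ have equal length, comparable to
that of $\Psi(c)$, and they make the angle $\theta$. Hence
\[
\Psi(c)=\mu_1\Psi(c_1)+\mu_2\Psi(c_2)
\]
with bounded coefficients. All three cuts are followed by $\pi_n$. Applying the
matrix of the prefix of $\pi_n$ of length $-c$, we get
$\Psi(0)=\mu_1\Psi(c_1-c)+\mu_2\Psi(c_2-c)$. The right side tends to zero, a
contradiction. This proves (\ref{blow}).

For $|t|<2$ we have $S_{q-1}(t)^2\le(1-t^2/4)^{-1}$. So the product of the factors
in (\ref{inv}) over the centred levels is bounded. A middle level with $m=1$
contributes the factor $1$. By (\ref{blow}), infinitely many groups have $m\ge2$.
Thus (A) holds.

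\medskip\noindent{\it Step 3. Case {\rm(B)}: the orbits.}
Suppose that no level is marked. At a level $n\ge n_1$, the point $0$ then lies in
the first or the last zone of a run. This run is long, by (F1), so the level is
one-sided. Therefore $|t_n|\to\infty$.

By (F2), the first zone of a long run (a $YX$ cut) is an initial segment of the zone
of an $XY$ cut of level $n+1$. The last zone (an $XY$ cut) is a final segment of the
zone of a $YX$ cut of level $n+1$. We thus obtain nested zones which grow
alternately to the right and to the left. The parity of this alternation determines
$V$ up to translation. This gives at most two orbits.

\medskip\noindent{\it Step 4. Case {\rm(B)}: the energy.}
For large $n$ both matrices are hyperbolic. Write
\[
M(X_n)=\pm e^{\alpha_nU_n},\qquad M(Y_n)=\pm e^{\beta_nW_n},\qquad
\kappa_n=\tfrac12\tr(U_nW_n),
\]
where $U_n,W_n$ are traceless involutions and $\alpha_n,\beta_n>0$. Then
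$\alpha_n\to\infty$, $\beta_{n+1}=q_n\alpha_n$ and $W_{n+1}=U_n$.

We first show that $\kappa_n\le-1$. Use a projective coordinate in which the
expanding and contracting directions of $U_n$ are $\infty$ and $0$. If those of
$W_n$ are $s_+$ and $s_-$, then $\kappa_n=(s_++s_-)/(s_+-s_-)$. So $\kappa_n>-1$
means that $s_+\ne0$ and $s_-/s_+<1$. In that case the two expanding directions and
the two contracting directions lie in disjoint arcs. There is then a quadratic form
$Q$ which is positive on the former and negative on the latter. Writing $Q$ in the
eigenbasis of either matrix shows that this matrix strictly increases $Q$ on
non-zero vectors. So $Q(\Psi(c))$ is strictly increasing along the cuts of level
$n$, and cannot tend to zero at both ends. Hence $\kappa_n=-\eta_n$ with
$\eta_n\ge1$.

Drop the index $n$, use primes for level $n+1$, and put $\gamma=p\alpha$. The
half-traces of $e^{\beta W}e^{\gamma U}$ and of $Ue^{\beta W}e^{\gamma U}$ are
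\begin{align*}
\tau&=\cosh\gamma\cosh\beta-\eta\sinh\gamma\sinh\beta=\varepsilon\cosh\alpha',\\
\rho&=\sinh\gamma\cosh\beta-\eta\cosh\gamma\sinh\beta=-\varepsilon\eta'\sinh\alpha',
\end{align*}
with $\varepsilon=\pm1$. They have opposite signs. Since $\tau<0$ would imply
$\rho<0$, we have $\tau>0>\rho$.

From $\rho<0$ we get $\tau<\cosh\beta/\cosh\gamma$, and so $\alpha'<\beta$.
Computing $\rho^2-\tau^2$ in two ways gives
\[
(\eta'^2-1)\sinh^2\alpha'=(\eta^2-1)\sinh^2\beta .
\]
Therefore $\eta'\ge\eta$. On the other hand, $\tau>0$ gives
$\eta<\coth\gamma\coth\beta$, and this bound tends to $1$. It follows that, for all
large $n$,
\[
\kappa_n=-1,\qquad \alpha_{n+1}=\beta_n-p_n\alpha_n .
\]
In particular the two matrices have a common eigenvector, and $I_n=0$.

If $M(Y_h)=\pm1$ for some $h$, all later matrices are, up to sign, positive powers
of $M(X_h)$. This would give $\kappa_n=+1$. So no $M(Y_h)$ equals $\pm1$. A zero
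factor in (\ref{inv}) would make $M(Y_{n+1})=\pm1$. Hence no factor vanishes, and
$I_0=0$.

Next, $\Delta_n=\alpha_n|Y_n|+\beta_nL_n$ satisfies $\Delta_{n+1}=q_n\Delta_n$ for
large $n$. Since $\Delta_n/L_n\ge\beta_n\to\infty$, we get
$q_0\cdots q_{n-1}/L_n\to\infty$. Thus (B) holds.

\medskip\noindent{\it Step 5. The last two assertions.}
For $X_0=v_a$ and $Y_0$ the $j$-th power of $v_b$, we have
$I_0=S_{j-1}(E-v_b)^2(v_a-v_b)^2$. This vanishes only when $M(Y_0)=\pm1$.

Finally, the numbers $e_n=L_n/(q_0\cdots q_{n-1})$ satisfy
$q_ne_{n+1}=p_ne_n+e_{n-1}$. If $q_n\le p_n+1$, then
$e_{n+1}\ge\min(e_n,e_{n-1})$. So $e_n$ cannot tend to zero if this holds for all
large $n$. \hfill$\square$

\section{Point spectrum}

We now take periodic parameters and decide when the exceptional orbits can carry
eigenvalues. Every parsing is eventually periodic, and we keep only its periodic
part. Let $(k_j,m_j,r_j)$ be the types of its groups. If some $r_j$ is even, define
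integers $G_j$ by going backwards from the even groups:
\[
G_j=m_j-k_j-1\quad(r_j\hbox{ even}),\qquad
G_j=m_jG_{j+1}-k_j-1\quad(r_j\hbox{ odd}).
\]
We call the parsing {\it resonant} if one of the following holds:

\noindent(i) all $r_j$ are odd, and some $m_j\ge2$;

\noindent(ii) some $r_j$ is even, and all $G_j\ge1$.

\head{THEOREM 2.}{\it Let the parameters be periodic. The operator $H$ has no
eigenvalues, for all initial words and all $V\in\Omega$, if and only if
$|\lambda_2|\le1$ and there is no resonant parsing. More precisely:

{\rm(a)} If there is no resonant parsing, letter potentials have no eigenvalues. If
also $|\lambda_2|\le1$, the same is true for all initial words.

{\rm(b)} If $|\lambda_2|>1$, there are $g:\{a,b\}\to\mathbb R$ and $\omega$ in the
hull of $\xi$ such that $0$ is an eigenvalue for the potential
$V_i=-e^{g(\omega_i)}-e^{-g(\omega_{i-1})}$.

{\rm(c)} If there is a resonant parsing then, after a cyclic permutation of the
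factors of $\xi$, every letter potential with $|v_a-v_b|$ large enough has an
eigenvalue for some $V\in\Omega$.}

\medskip
The equivalence follows from (a)--(c). Indeed, the potentials in (b) and (c) have
the form (\ref{rec}) for the original parameters, once we pass to a suitable higher
level and take its tiles as initial words. The test is finite, since there are at
most three parsings to examine.

Two substitutions $\sigma,\tilde\sigma$ are {\it conjugate} if
$\sigma(w)u=u\tilde\sigma(w)$ for a fixed word $u$ and all words $w$. They map any
two-sided sequence to translates of each other. So replacing factors by conjugates
changes neither the hull nor the traces. Below, the constants $C$ and $O(\cdot)$
depend only on the parameters.

\head{The trace map of a group.}Let $X,Y$ be the words at the level where group $j$
begins. Let $x_j,y_j,z_j$ be the traces of $X$, $Y$ and $XY$. We drop $j$ and use
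primes for $j+1$. For both kinds of group,
\[
X'=Z(XY)^m,\qquad Y'=Z^r,\qquad\hbox{where } Z=(XY)^kX .
\]
The word $Z$ is the $X$ tile one level below $X'$. Put $u=\tr Z$. The traces
$w_h=\tr (XY)^hX$ satisfy $w_{h+1}=zw_h-w_{h-1}$, with $w_{-1}=y$ and $w_0=x$.
Since $u=w_k$ and $x'=w_{k+m}$, we get, for $|z|>2$,
\begin{align}
x'&=S_{k+m}(z)\,x-S_{k+m-1}(z)\,y,&
u&=\frac{S_{m-1}(z)\,y+S_k(z)\,x'}{S_{k+m}(z)},\label{tm1}\\
y'&=T_r(u),& z'&=S_r(u)\,x'-S_{r-1}(u)\,T_m(z).\label{tm2}
\end{align}
Put $D=|y|\,|z|^{m-k-1}$. When the $G_j$ are defined, put $\Lambda=|y|\,|z|^G$. We
write $A\approx B$ for $|A|=(1+O(\delta))|B|$.

\head{Lemma.}{\it Let $\delta$ be small, $|y|\le2$, $|z|\ge1/\delta$ and
$|x'|\le\delta D$. Then $u\approx yz^{-k-1}=O(\delta)$ and $|y'|\le2$. Moreover:

if $r$ is odd, then $y'\approx ru$, $z'\approx z^m$ and
$\Lambda'\approx r\Lambda$;

if $r$ is even, then $y'\approx2$ and $z'\approx rD/2=r\Lambda/2$.}

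\medskip\noindent{\it Proof.} The estimate of $u$ follows from (\ref{tm1}). For odd
$r$ and small $u$ we have $T_r(u)\approx ru$ and $S_{r-1}(u)\approx1$. For even $r$
we have $T_r(u)\approx2$ and $S_{r-1}(u)\approx ru/2$. Insert these in (\ref{tm2})
and use the definition of $G$. \hfill$\square$

\head{Proof of (a).}Since $\lambda_1|\lambda_2|=q_0\cdots q_{N-1}$, the ratio
$q_0\cdots q_{n-1}/L_n$ is comparable to $|\lambda_2|^{n/N}$. So case (B) of
Theorem 1 is excluded under either hypothesis. It remains to show that the parsing
found in case (A) is resonant. If all $r_j$ are odd, this is part of Theorem 1.
Assume that some $r_j$ is even.

The levels of $X$ and $Z$ are centred. Hence $x_j\to0$ and $u_j\to0$, and
$|y_j|\le2$ for large $j$. By (\ref{blow}), $|z_j|\to\infty$. We check that
$|x_{j+1}|\le\delta D_j$ for all large $j$. Note first that (\ref{tm1}) gives
\[
|u_j|\,|z_j|^{m_j}\le C(D_j+|x_{j+1}|).
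\]
If $r_j$ is even, this and (\ref{tm2}) give $|z_{j+1}|\le C(D_j+|x_{j+1}|)$. So
$D_j\to\infty$ along the even groups, and the inequality holds for them.

Let $r_j$ be odd, and suppose that $|x_{j+2}|\le D_{j+1}$. The first equation of
(\ref{tm1}), for group $j+1$, gives $|x_{j+1}|\le C|y_{j+1}|/|z_{j+1}|$. As
$|y_{j+1}|\le C|u_j|$, we obtain
\[
|x_{j+1}|\le C(D_j+|x_{j+1}|)/|z_{j+1}| ,
\]
and so $|x_{j+1}|\le\delta D_j$ for large $j$. Backward induction from the even
groups completes the check.

Suppose now that some $G_j\le0$. Then $\Lambda_j\le2$ for infinitely many $j$. By
the Lemma, $\Lambda$ stays bounded up to the next even group, and $z$ is bounded
just after that group. This contradicts $|z_j|\to\infty$. \hfill$\square$

\head{Proof of (b).}We use the exponential ansatz of \cite{Suth,KK}. Its
summability is the phenomenon behind the wandering intervals of \cite{BHM}; here we
prove it directly.

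Take $X_0=a$ and $Y_0=b$. Choose $g\ne0$, extended additively to words, with
$g\circ\xi=\lambda_2g$. The vector $(g(X_n),g(Y_n))$ is never zero and grows more
slowly than $L_n$. So its entries have opposite signs. Since
$g(Y_{n+1})=q_ng(X_n)$, the sign of $g(X_n)$ alternates. Also
$\alpha_n=|g(X_n)|$ grows exponentially, because $|\lambda_2|>1$.

Whenever $g(X_n)>0$, replace $\sigma_{p_n,q_n}$ by its conjugate $a\to ba^{p_n}$,
$b\to a^{q_n}$. Let $U_n^+$ and $U_n^-$ be the resulting words of level $n$ with
positive and negative $g$. Then, alternately,
\begin{align*}
U^+_{n+1}&=(U_n^-)^{p_n}U_n^+,& U^-_{n+1}&=(U_n^-)^{q_n},\\
\hbox{or}\qquad U^-_{n+1}&=U_n^-(U_n^+)^{p_n},& U^+_{n+1}&=(U_n^+)^{q_n}.
\end{align*}
So $U_n^+.U_n^-$, where the dot marks the origin, converges to an element $\omega$
of the hull. Define $\psi_0=1$ and $\psi_{i+1}=e^{g(\omega_i)}\psi_i$. Then
$H\psi=0$ for the stated potential.

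Let $\Sigma_n^\pm$ be the sum of $\psi_i^2$ over the closed interval occupied by the
copy of $U_n^\pm$ next to the origin. In the first of the two cases,
\[
\Sigma^-_{n+1}\le(1+q_ne^{-2\alpha_n})\Sigma_n^-,\qquad
\Sigma^+_{n+1}\le\Sigma_n^++p_ne^{-2\alpha_{n+1}}\Sigma_n^- .
\]
In the second case the same holds with $+$ and $-$ exchanged. Since
$\sum e^{-2\alpha_n}<\infty$, these sums are bounded. Hence $\psi\in l^2$.
\hfill$\square$

\head{Proof of (c).}A resonant parsing has a group with $m\ge2$. Give it the number
$0$, and permute the factors cyclically so that $(p_0,q_0)$ is its middle pair. Then
group $1$ begins at level $2$, with the words $a^{k_0}ba^{m_0}$ and
$(a^{k_0}b)^{r_0}$. Using $w_h=\tr a^hb$, we see that (\ref{tm1}) and (\ref{tm2})
also hold for $j=0$, with
\[
x_0=E-v_b,\qquad y_0=2,\qquad z_0=E-v_a .
\]

\noindent{\it Step 1. Choice of the energy.}
Fix $\delta$ small, then $z_*\ge1/\delta$ large, and then take $|v_a-v_b|$ large.
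Put $\mu_0=1$ and $\mu_{j+1}=\min(1,D_j)$. We construct nested compact intervals
$K_j$ of energies such that $x_j/\mu_j$ maps $K_j$ onto $[-\delta,\delta]$ and, on
$K_j$,
\begin{equation}\label{box}
0<|y_j|\le2,\qquad |z_j|\ge z_*,\qquad |y_j|\le\tfrac14\delta\mu_j|z_j| .
\end{equation}
Start with $K_0=\{|E-v_b|\le\delta\}$, and suppose that $K_j$ is given. At the
points where $x_j=\pm\delta\mu_j$, (\ref{tm1}) and (\ref{box}) give
\[
|x_{j+1}|\ge\tfrac12\delta\mu_j|z_j|^{k_j+m_j}\ge2D_j\ge\delta\mu_{j+1}.
\]
The two signs of $x_j$ give opposite signs of $x_{j+1}$. By continuity there is an
interval $K_{j+1}\subset K_j$ which $x_{j+1}/\mu_{j+1}$ maps onto
$[-\delta,\delta]$. On it, the Lemma applies to the groups $0,\dots,j$.

If all $r_h$ are odd, the Lemma gives $|z_{h+1}|\ge\frac12|z_h|^{m_h}$, and
$m_h\ge2$ at least once in each period. Otherwise all $G_h\ge1$, and the Lemma gives
$\Lambda_{h+1}\ge(1-C\delta)r_h\Lambda_h$ for both parities of $r_h$. In that case
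$\Lambda$ gains a factor at least $3/2$ in each period, while $\Lambda_0\ge|z_0|$ and
$|z_h|^{G_h}\ge\Lambda_h/2$. In both cases
\begin{equation}\label{grow}
|z_h|\ge c\,|z_0|^{c}\,\vartheta^{\,h}\qquad(h\le j+1),
\end{equation}
where $c>0$ and $\vartheta>1$ depend only on the parameters. So $|z_{j+1}|\ge z_*$.

The Lemma also gives $0<|y_{j+1}|\le2$ and $|y_{j+1}|\le C\mu_{j+1}$. For odd $r_j$
the last bound follows from $|u_j|\le C\min(1,D_j)$. For even $r_j$ it follows from
$D_j=\Lambda_j\ge1$. Hence (\ref{box}) holds for $j+1$.

Fix $E\in\bigcap K_j$. Then all $x_j$ and $u_j$ are $O(\delta)$, and
$\sum1/|z_j|<\infty$ by (\ref{grow}).

\medskip\noindent{\it Step 2. Choice of the potential.}
Put $A_1=a^{k_0+m_0}b$ and $B_1=a^{k_0}b$. For $j\ge1$ put
\[
W_j=A_jB_j^{r_{j-1}},\qquad A_{j+1}=W_j^{k_j+m_j}A_j,\qquad B_{j+1}=W_j^{k_j}A_j .
\]
This amounts to conjugating the substitution of each group by its word $Z$. So
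$A_j$, $B_j$ and $W_j$ have the traces $x_j$, $u_{j-1}$ and $z_j$, and $A_jA_j$
occurs in the hull. Since $A_{j+1}$ begins and ends with $A_j$, the words $A_j.A_j$
converge to some $V\in\Omega$.

Let $R=M(v_b)\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This is an
involution of determinant $-1$, and $RM(U)R=M(U)^{-1}$ for $U=a^hb$. The words
$A_{j+1},B_{j+1}$ are palindromes in $A_j,B_j$, so the same identity holds for all
$A_j$ and $B_j$. In an eigenbasis of $R$, their matrices therefore have equal
diagonal entries.

Let $\beta(U)$ be the upper right entry of $M(U)$ in this basis. For a word $U$ in
$A_j,B_j$, it is unchanged when $U$ is reversed. For $A_1$ and $B_1$, the product of
the two off-diagonal entries is close to $-1$. So we can order the basis in such a
way that
\begin{equation}\label{ratio}
0<|\beta(B_j)|\le2|\beta(A_j)|
\end{equation}
holds for $j=1$.

Assume (\ref{ratio}) for some $j$, and drop the index, writing $r$ for $r_{j-1}$.
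For $0\le l\le r$, the Cayley--Hamilton theorem gives
\[
\beta(W^hAB^l)=S_h(z)\,\beta(AB^l)-S_{h-1}(z)\,\beta(B^{l-r}).
\]
Both $\beta(AB^l)$ and $\beta(B^{l-r})$ are $O(|\beta(A)|)$. In particular
\[
\beta(W^hA)=z^h\beta(A)\,\big(1+O(1/|z|)\big),
\]
which proves (\ref{ratio}) for $j+1$. It also follows that, for bounded $h$,
\begin{equation}\label{pref}
|\beta(U)|\le C\,|\beta(W^hA)|/|z|
\end{equation}
for every proper prefix $U$ of $W^hA$ in the letters $A,B$. By reversal, the same
holds for every proper suffix.

\medskip\noindent{\it Step 3. The eigenfunction.}
For a solution, let $f(i)$ be the first coordinate of $\Psi(i)$ in our basis.
Suppose that $f$ has the values $f_-$ and $f_+$ at the ends of a word $UU'$. Its
value at the point between $U$ and $U'$ is then
\[
\big(\beta(U')f_-+\beta(U)f_+\big)\big/\beta(UU').
\]
Let $\Gamma_j$ be the least constant such that the $l^2$ norm of $\Psi$ over a copy
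of $A_j$ or $B_j$ is at most $\Gamma_j(|f_-|+|f_+|)$, for every solution. By
(\ref{ratio}), $\Gamma_1$ is finite.

The words $A_{j+1}$ and $B_{j+1}$ consist of a bounded number of copies of $A_j$ and
$B_j$. By (\ref{pref}), at each interior junction of these copies we have
$|f|\le C(|f_-|+|f_+|)/|z_j|$. The triangle inequality gives
\[
\Gamma_{j+1}\le(1+C/|z_j|)\,\Gamma_j ,
\]
so $\sup_j\Gamma_j<\infty$.

Take the solution for which $\Psi(0)$ is the first basis vector. Then $f(0)=1$ and
$f(\pm|A_j|)=x_j/2$. Its $l^2$ norm over $A_j.A_j$ is therefore bounded uniformly in
$j$. So $E$ is an eigenvalue. \hfill$\square$

\section{Examples}

Whenever $V$ is aperiodic, absence of eigenvalues means that the spectrum is purely
singular continuous \cite{Rem}. For periodic parameters the spectrum is moreover a
Cantor set of measure zero \cite{Lenz,LTWW}.

\medskip\noindent(i) {\it The binary non-Pisot substitution} $a\to ab$, $b\to aaa$.
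The constant sequence $(1,3)$ has no parsing. So for all $v_a\ne v_b$, every
operator in the hull has purely singular continuous spectrum. This proves the
conjecture of \cite{BG95}. The restriction to letter potentials is essential. Here
$\lambda_2=(1-\sqrt{13})/2<-1$, so by Theorem 2(b) a potential depending on two
neighbouring letters can have an eigenvalue.

\medskip\noindent(ii) {\it The generalized Fibonacci substitutions} $a\to a^pb^q$,
$b\to a^r$. Take $X_0=a$, $Y_0=b^q$ and $(p_n,q_n)=(p,qr)$. In any parsing of a
constant sequence, all groups have $m=1$. By Theorem 1, the spectrum is purely
singular continuous on the whole hull, for all $p,q,r\ge1$ and all $v_a\ne v_b$. For
$\sigma_{p,q}$ itself, all locally constant potentials are free of eigenvalues if
and only if $q\le p+1$.

\medskip\noindent(iii) {\it Sturmian and Toeplitz sequences.} The choice $q_n=1$
gives the Sturmian and quasi-Sturmian potentials. The choice $q_n=p_n+1$ gives the
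two-letter simple Toeplitz sequences and their images, including period doubling. In
both cases neither (A) nor (B) can occur, and we recover the absence of eigenvalues
proved in \cite{DKL,DL,D01,DLQ}. More generally, letter potentials have no
eigenvalues whenever $q_n\ge2$ for all large $n$, however the parameters vary.

\medskip\noindent(iv) {\it Subshifts of low complexity.} Consider an infinite
minimal subshift with $P(l)$ words of length $l$, where $\limsup P(l)/l<4/3$. Creutz
and Pavlov \cite{CP} proved that it is a morphic image of a subshift generated by a
sequence of substitutions
\[
0\to0^{s-1}1,\quad 1\to0^{s'-1}1,\qquad 0<s<s'\le\max(2s,3).
\]
After at least one step, the images of $0$ and $1$ have the form $X$ and $YX$. The
next step replaces $(X,Y)$ by $(X^{s-1}YX,\,X^{s'-s})$. This is a conjugate of
$\sigma_{s,s'-s}$, and $s'-s\le s+1$. Theorem 1 now shows that, for any locally
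constant potential over such a subshift, at most three orbits of potentials have
eigenvalues.

\medskip\noindent(v) {\it Resonant substitutions.} The Pisot substitution
\[
\sigma_{1,2}\circ\sigma_{1,1}\circ\sigma_{1,1}:\qquad a\to abaaab,\quad b\to abaa
\]
has a resonant parsing of type $(1,2,1)$. For large $|v_a-v_b|$, at least one and at
most three of its orbits carry an eigenvalue. For
$\sigma_{1,m}\circ\sigma_{1,2}\circ\sigma_{1,1}$ with $m\ge2$, the only parsing has
$G=m-2$. So letter potentials have no eigenvalues if $m=2$, while for $m\ge3$ they
have one on some orbit at all large couplings.

\section{Concluding remarks}

Within the class (\ref{rec}), an eigenfunction can arise in only two ways. In case
(A) it sits at the common centre of the growing words $\pi_n$, and the quantity
$I_n$ diverges. In case (B) the transfer matrices are simultaneously triangular, and
the second eigenvalue of the substitution supplies the growth. Each mechanism is
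confined to finitely many orbits, so neither is visible in a generic or almost sure
statement.

Two limits of these results should be noted. When a resonant parsing exists, we have
produced eigenvalues for letter potentials only at large coupling and for a suitable
cyclic order of the factors. We do not know whether they persist at every coupling.
Also, the proof of Theorem 1 requires that at each level one tile be isolated and
that the runs of the other have only two lengths. It does not apply to the
Thue--Morse, Rudin--Shapiro or three-letter examples of \cite{BG95}.

\begin{thebibliography}{99}
\bibitem{BG95} A. Bovier and J.-M. Ghez, Schr\"odinger operators generated by
substitutions, arXiv:cond-mat/9510061.
\bibitem{BG93} A. Bovier and J.-M. Ghez, Commun. Math. Phys. {\bf158} (1993) 45;
erratum, {\bf166} (1994) 431.
\bibitem{Lenz} D. Lenz, Commun. Math. Phys. {\bf227} (2002) 119.
\bibitem{LTWW} Q.-H. Liu, B. Tan, Z.-X. Wen and J. Wu, J. Stat. Phys. {\bf106}
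(2002) 681.
\bibitem{Rem} C. Remling, Ann. of Math. {\bf174} (2011) 125.
\bibitem{HKS} A. Hof, O. Knill and B. Simon, Commun. Math. Phys. {\bf174} (1995)
149.
\bibitem{D98} D. Damanik, Lett. Math. Phys. {\bf46} (1998) 303; {\bf54} (2000) 25.
\bibitem{HP} L. Hetzel and R. Pavlov, Periodic structure and Schr\"odinger operators
for codings of circle rotations, arXiv:2609.00301.
\bibitem{DKL} D. Damanik, R. Killip and D. Lenz, Commun. Math. Phys. {\bf212} (2000)
191.
\bibitem{DL} D. Damanik and D. Lenz, J. Anal. Math. {\bf90} (2003) 115.
\bibitem{D01} D. Damanik, Ann. Henri Poincar\'e {\bf2} (2001) 101.
\bibitem{DLQ} D. Damanik, Q.-H. Liu and Y.-H. Qu, Spectral properties of
Schr\"odinger operators with pattern Sturmian potentials, arXiv:1511.03834.
\bibitem{Dsurv} D. Damanik, Gordon-type arguments in the spectral theory of
one-dimensional quasicrystals, arXiv:math-ph/9912005.
\bibitem{Gor} A. Ya. Gordon, Uspekhi Mat. Nauk {\bf31} (1976) 257.
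\bibitem{Suto} A. S\"ut\H o, Commun. Math. Phys. {\bf111} (1987) 409.
\bibitem{DP} F. Delyon and D. Petritis, Commun. Math. Phys. {\bf103} (1986) 441.
\bibitem{Suth} B. Sutherland, Phys. Rev. B {\bf34} (1986) 3904.
\bibitem{KK} P. Kalugin and A. Katz, Electrons in deterministic quasicrystalline
potentials and hidden conserved quantities, arXiv:1403.0782.
\bibitem{BHM} X. Bressaud, P. Hubert and A. Maass, Persistence of wandering
intervals in self-similar affine interval exchange transformations, arXiv:0801.2088.
\bibitem{CP} D. Creutz and R. Pavlov, Low complexity subshifts have discrete
spectrum, arXiv:2302.10336.
\end{thebibliography}

\end{document}
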